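\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that $3p$ and $3p^2$ are cube sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p\equiv 2,5\bmod 9$, we give a short proof that both $3p$ and
$3p^2$ are cube sums. The Heegner points in one Hecke orbit on the Fermat cubic
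add up to a point of order $3$, and this relation yields rational points on
$x^3+py^3=3z^3$ and $x^3+p^2y^3=3z^3$. The proof uses neither class field
theory nor reduction modulo $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a cube sum we mean a number $a^3+b^3\neq 0$ with $a,b\in\BQ^\times$. A
cube-free integer $n>2$ is a cube sum exactly when the elliptic curve
$E_n:x^3+y^3=nz^3$ has positive rank over $\BQ$. The problem of deciding when
this happens carries the name of Sylvester.

Several families of cube sums have been found with Heegner points. Satg\'e
\cite{Sat87} treated $2p$ for primes $p\equiv2\bmod 9$ and $2p^2$ for primes
$p\equiv 5\bmod 9$. The primes $p\equiv4,7,8\bmod 9$ are cube sums by work of
Elkies, Dasgupta--Voight, Yin and Burungale--Tian; see \cite{DV18,BT26}. For
odd primes $p\equiv 2,5\bmod 9$, Shu, Song and Yin \cite{SSY18} proved that at
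least one of $3p$ and $3p^2$ is a cube sum, and Shu and Yin \cite{SY19} later
proved that both are. This paper gives a simpler proof of these two theorems,
in the following form.

\begin{thm}\label{main}
Let $p\equiv 2,5\bmod 9$ be a prime and let $n=p$ or $p^2$. Then the curve
$x^3+ny^3=3z^3$ has a rational point, and $3n$ is a cube sum.
\end{thm}

Both earlier proofs use Shimura's reciprocity law, Hilbert symbols for the ring
class field of conductor $9p$, and the determination of a torsion subgroup. In
addition, \cite{SSY18} needs a Kronecker congruence at supersingular points,
and \cite{SY19} needs the identification of a quotient of $X_0(243)$ with $E_9$
and of its modular automorphisms, taken from \cite{HSY19}. None of this is used
below. Apart from basic facts on elliptic curves, we quote only the Hauptmodul
of level $3$ and the moduli interpretation of modular curves with its
$q$-expansion principle. We do not consider the height formulae of
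\cite{SSY18,SY19}.

We parametrize the Fermat cubic $E=E_1$ by cube roots of two functions on
$X(3)$, and take the Hecke orbit of a point with $j=0$. The sum of its $p+1$
points can be evaluated at a cusp, and it has order $3$
(Proposition \ref{hecke}). The orbit falls into three parts, labelled by the
cube roots of $p$ (Lemma \ref{thirds}). If $R_0,R_1,R_2$ are the three partial
sums, then
\[R_1-[\omega^2]R_0\quad\text{and}\quad R_2-[\omega^2]R_0,
\qquad \omega=e^{2\pi i/3},\]
become points over $\BQ(\omega)$ of the two curves in Theorem \ref{main} once
their coordinates are rescaled. These curves have no trivial points, so there
is no torsion to exclude.

Several ideas here have earlier sources. Constructing a point on a covering
curve is the method of Heegner and of Satg\'e \cite{Sat87}. Heegner points on
the Fermat cubic were applied to $3p$ and $3p^2$ in \cite{SSY18}, and Shu and
Yin \cite[\S3]{SY19} reach a relation of the same shape as \eqref{step} by
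Shimura reciprocity. The closest method is that of Burungale and Tian
\cite{BT26} for primes $p\equiv 8\bmod 9$. Our Hecke sum is an analogue of
their \emph{division boundary}, which they show to be nonzero by reduction
modulo $p$, and $R_1-[\omega^2]R_0$ is essentially their divided projector for
a group of order $3$. The product in Lemma \ref{thirds} comes from Eisenstein's
analytic proofs of the reciprocity laws \cite[Chapter 8]{Lem00}.

Throughout, $p\equiv2,5\bmod 9$ is a prime, so that
\[m=(p+1)/3\quad\text{is an integer prime to }3.\]
We write $\sqrt{-3}=\omega-\omega^2$, $K=\BQ(\omega)$ and
$G_K=\Gal(\overline{\BQ}/K)$, with $\overline{\BQ}\subset\BC$. For
$d\in\BQ^\times$ and $\sigma\in G_K$ put
$\chi_d(\sigma)=(\sqrt[3]{d})^{\sigma}/\sqrt[3]{d}$. The upper half plane is
denoted by $\CH$.

\section{Modular Curves}

\subsection{The Modular Curve $X(3)$ and the Fermat Cubic}

Let $E$ be the curve $X^3+Y^3=Z^3$, with origin $O=(1:-1:0)$ and affine
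coordinates $x=X/Z$, $y=Y/Z$. The group $E[3]$ consists of the nine flexes
$XYZ=0$, so it lies in $E(K)$. Put
\[[\omega](X:Y:Z)=(X:Y:\omega Z),\qquad T=(1:-\omega:0).\]
Then $T$ has order $3$ and $[\omega]T=T$. For every point $P=(X:Y:Z)$ of $E$,
\begin{equation}\label{diag}
(\omega^iX:\omega^jY:Z)=[\omega^{i+j}]P+(j-i)T.
\end{equation}
Indeed, both sides define actions of $(\BZ/3\BZ)^2$, so it is enough to check
two generators. For $(i,j)=(2,2)$ this is the definition of $[\omega]$. For
$(i,j)=(1,2)$ the left side has no fixed point on $E$, hence is a translation,
and it sends $O$ to $T$.

It is classical that $\eta(\tau)^3/\eta(9\tau)^3$ is an isomorphism
$X_0(9)\to\BP^1$, with its pole at the cusp $\infty$ and its zero at the cusp
$0$; see for example \cite{Mai09}. Since $\tau\mapsto\tau/3$ identifies $X(3)$
with $X_0(9)$, the function
\[h(\tau)=1+\frac{\eta(\tau/3)^3}{3\,\eta(3\tau)^3}
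=\frac13\left(q^{-1}+5q^2-\cdots\right)\in\BQ((q)),\qquad q=e^{2\pi i\tau/3},\]
is an isomorphism $X(3)\to\BP^1$. The function $h(\tau+1)$ on $X(3)$ has the
same simple pole and also has no constant term, so
$h(\tau+1)=\omega^{-1}h(\tau)$. Therefore $h$ takes the values
$\infty,1,\omega^2,\omega$ at the four cusps $\infty,0,1,-1$, and omits these
values on $\CH$. We can thus define holomorphic functions on $\CH$ by
\begin{equation}\label{xy}
x(\tau)^3=\frac{\omega-h(\tau)}{\sqrt{-3}},\qquad
y(\tau)^3=\frac{h(\tau)-\omega^2}{\sqrt{-3}},
\end{equation}
choosing the cube roots so that $\sqrt{-3}\,x(\tau)$ and $-\sqrt{-3}\,y(\tau)$
lie in $q^{-1/3}(1+qK[[q]])$. The two cubes add up to $1$, so we obtain a map
\[f:\CH\to E(\BC),\qquad f(\tau)=(x(\tau),y(\tau)),\]
and $f(\tau)\to O$ as $\tau\to i\infty$.

\begin{prop}\label{law}
For $\gamma=\mat{1+3a}{3b}{*}{*}\in\Gamma(3)$ we have
\[x(\gamma\tau)=\omega^{-a-b}x(\tau),\qquad y(\gamma\tau)=\omega^{a-b}y(\tau).\]
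In particular $f$ is invariant under $\Gamma(9)$, and $f(\gamma\tau)\to -aT$ as
$\tau\to i\infty$.
\end{prop}

\begin{proof}
The quotients $x(\gamma\tau)/x(\tau)$ and $y(\gamma\tau)/y(\tau)$ are
characters of $\Gamma(3)$, and so are $\omega^a$ and $\omega^b$. The group
$\Gamma(3)$ acts freely on $\CH$, with quotient a sphere minus four points.
Hence its abelianization is generated by the loops around the cusps
$\infty,0,1$. These are the following conjugates of $\mat1301$ under
$\mathrm{SL}_2(\BZ)$:
\[\mat1301,\quad \mat10{-3}1,\quad \mat{-2}{3}{-3}{4},
\qquad\text{with }(a,b)=(0,1),\ (0,0),\ (-1,1).\]
Such a loop multiplies the cube root of a function of order $k$ at the cusp by
$\omega^k$. At these three cusps $x^3$ has orders $-1,0,0$ and $y^3$ has orders
$-1,0,1$. These agree modulo $3$ with $-a-b$ and $a-b$ respectively. The limit
follows from \eqref{diag}.
\end{proof}

\subsection{Models over $K=\BQ(\sqrt{-3})$}\label{models}

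Put
\[\CY_1=\Gamma(3)\backslash\CH,\qquad
\CY_p=(\Gamma(3)\cap\Gamma_0(p))\backslash\CH.\]
The projection $\CY_p\to\CY_1$ is unramified of degree $p+1$, and we also
regard $h$ as a function on $\CY_p$. We use the following standard facts
\cite{DR73}, \cite[Chapter 1]{Kat73}. Both curves have models over $K$. The
curve $\CY_1$ classifies elliptic curves with a basis of the $3$-torsion of
prescribed Weil pairing, the point $\tau$ having underlying curve
$\BC/(\BZ\tau+\BZ)$. The curve $\CY_p$ classifies the same data together with a
subgroup of order $p$, which the projection forgets. A modular function on
either curve is defined over $K$ if its expansion at $\infty$ lies in $K((q))$.

\begin{coro}\label{uv}
The functions
\[u(\tau)=x(p\tau)\,y(\tau),\qquad v(\tau)=y(p\tau)\,x(\tau)\]
are regular functions on $\CY_p$, defined over $K$.
\end{coro}

\begin{proof}
Let $\gamma=\mat{1+3a}{3b}{c}{d}\in\Gamma(3)\cap\Gamma_0(p)$. Then
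$p\cdot\gamma\tau=\gamma'(p\tau)$ with
$\gamma'=\mat{1+3a}{3pb}{c/p}{d}\in\Gamma(3)$. As $p\equiv-1\bmod 3$,
Proposition \ref{law} shows that $\gamma$ multiplies $x(p\tau)$ by
$\omega^{-a+b}$ and $y(p\tau)$ by $\omega^{a+b}$. So $\gamma$ fixes $u$ and
$v$. They are meromorphic at the cusps because their cubes are, and their
expansions lie in $q^{-m}K[[q]]$.
\end{proof}

\section{Heegner Points}

\subsection{A Hecke relation}

For $P\in E(\BC)$ put $h(P)=\omega-\sqrt{-3}\,x(P)^3$, so that
$h(f(\tau))=h(\tau)$. Leave out the finitely many $P$ with
$h(P)\in\{\infty,1,\omega,\omega^2\}$. Then there are $p+1$ points
$\xi\in\CY_p$ with $h(\xi)=h(P)$, and for each of them we put
\[Q_\xi(P)=\left(\frac{u(\xi)}{y(P)},\ \frac{v(\xi)}{x(P)}\right).\]
If $\tau$ represents $\xi$, these coordinates have the same cubes as $x(p\tau)$
and $y(p\tau)$. Hence $Q_\xi(P)$ lies on $E$.

\begin{prop}\label{hecke}
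For every such $P$ we have $\sum_\xi Q_\xi(P)=-mT$.
\end{prop}

\begin{proof}
The sum $S(P)$ is symmetric in the points $\xi$ of the fibre, so it is a
rational function of $P$ and extends to a morphism $S:E\to E$. Write
$S=\varphi+S(O)$ with $\varphi\in\End(E)$. By definition
$Q_\xi([\omega]P)=[\omega^{-1}]Q_\xi(P)$, so
$\varphi\circ[\omega]=[\omega^{-1}]\circ\varphi$. Since $\End(E)$ is a
commutative domain, $\varphi=0$ and $S$ is constant.

The identity and the matrices $\gamma_k=\mat{1}{9k}{9}{81k+1}$, $0\le k<p$,
represent the cosets $(\Gamma(3)\cap\Gamma_0(p))\backslash\Gamma(3)$, because
their bottom rows run through $\BP^1(\BF_p)$. They lie in $\Gamma(9)$, so they
fix $x(\tau)$ and $y(\tau)$. Hence
\[S(f(\tau))=f(p\tau)+\sum_{k=0}^{p-1}f(p\cdot\gamma_k\tau).\]
Let $\tau\to i\infty$. Then $f(p\tau)\to O$, and each $p\cdot\gamma_k\tau$
tends to the cusp $p/9$. Since $-p=1-3m$, this cusp is the image of $\infty$
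under a matrix $\mat{1-3m}{*}{-9}{*}\in\Gamma(3)$. So
$f(p\cdot\gamma_k\tau)\to mT$ by Proposition \ref{law}, and $S=pmT=-mT$.
\end{proof}

\subsection{The Galois action on Heegner points}

The point $\tau_0=(3+\sqrt{-3})/6$ is fixed by $\mat{-2}{1}{-3}{1}$. This
matrix is congruent to $\mat1101$ modulo $3$, so
$h(\tau_0)=\omega^{-1}h(\tau_0)$, that is, $h(\tau_0)=0$. It has order $3$, so
$\BC/(\BZ\tau_0+\BZ)$ has $j$-invariant $0$ and is isomorphic to $E(\BC)$. Thus
$\tau_0\in\CY_1$ corresponds to $E$ with some basis of $E[3]$, and this basis
is defined over $K$. By \S\ref{models}, the fibre
\[\Sigma=\{\xi\in\CY_p: h(\xi)=0\}\]
is identified, as a $G_K$-set, with the set of subgroups of order $p$ of $E$.
Define the Heegner points
\[Q_\xi=Q_\xi(f(\tau_0))\in E(\overline{\BQ}),\qquad \xi\in\Sigma.\]

\begin{prop}\label{galois}
For each $\sigma\in G_K$ there is a multiple $T_\sigma$ of $T$ such that
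\[(Q_\xi)^\sigma=[\chi_3(\sigma)]Q_{\xi^\sigma}+T_\sigma
\qquad\text{for all }\xi\in\Sigma.\]
\end{prop}

\begin{proof}
By \eqref{xy}, the cubes of $1/y(\tau_0)$ and $1/x(\tau_0)$ lie in $K$ and have
product $3$. So $\sigma$ multiplies these two numbers by roots of unity
$\omega^i$ and $\omega^j$ with $\omega^{i+j}=\chi_3(\sigma)$. By
Corollary \ref{uv}, $u(\xi)^\sigma=u(\xi^\sigma)$ and
$v(\xi)^\sigma=v(\xi^\sigma)$. Now apply \eqref{diag}.
\end{proof}

\begin{lem}\label{thirds}
There is a partition of $\Sigma$ into three sets $\Sigma_i$, $i\in\BZ/3\BZ$, of
$m$ elements each, such that $\Sigma_i^\sigma=\Sigma_{i+e}$ whenever
$\chi_p(\sigma)=\omega^e$.
\end{lem}

\begin{proof}
Let $V=E[p]\setminus\{O\}$. We first show that $\prod_{D\in V}x(D)=\pm1/p$. The
divisor of $x$ is supported on $E[3]$, where $[-p]$ is the identity. Comparing
divisors gives
\[\prod_{D\in E[p]}x(P+D)=c\cdot x([-p]P)\]
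for a constant $c$, which is rational because both functions of $P$ are defined
over $\BQ$. The cyclic permutation of $X,Y,-Z$ has no fixed point on $E$, so it
is the translation by some $U\in E[3]$. It follows that
$x(P)x(P+U)x(P+2U)=-1$. Multiplying the displayed identity at $P$, $P+U$ and
$P+2U$ gives $c^3=\pm1$, so $c=\pm1$. Now divide the identity by $x(P)$ and let
$P\to O$. As $x$ has a simple pole at $O$, the right side tends to $-c/p$, as
required.

The group $E[p]$ is a line over $\BZ[\omega]/(p)=\BF_{p^2}$, on which $G_K$
acts linearly. The cubes in $\BF_{p^2}^\times$ form a subgroup of order
$m(p-1)$, which is prime to $3$. This subgroup contains $\BF_p^\times$ but not
$\omega$. So it has three orbits on $V$, each made up of the nonzero points of
$m$ subgroups of order $p$. The group $G_K$ permutes the orbits, and $[\omega]$
permutes them cyclically. Since $x\circ[\omega]=\omega^{-1}x$ and the size of
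an orbit is prime to $3$, the products of $x$ over the three orbits are
$r,\omega r,\omega^2r$ for some $r$. Then $r^3=\pm1/p$, so
$r^\sigma=\chi_p(\sigma)^{-1}r$. Take for $\Sigma_i$ the set of subgroups
making up the orbit with product $\omega^{-i}r$.
\end{proof}

\subsection{Rational points from Heegner points}

\begin{proof}[Proof of Theorem \ref{main}]
Take the sets $\Sigma_i$ of Lemma \ref{thirds}, and exchange the names of
$\Sigma_1$ and $\Sigma_2$ if $n=p^2$. In both cases
$\Sigma_i^\sigma=\Sigma_{i+e}$, where $\chi_n(\sigma)=\omega^e$. Put
\[R_i=\sum_{\xi\in\Sigma_i}Q_\xi,\qquad W_i=R_{i+1}-[\omega^2]R_i.\]
Proposition \ref{galois} gives $R_i^\sigma=[\chi_3(\sigma)]R_{i+e}+mT_\sigma$.
Since $[\omega^2]T=T$, the last term cancels in $W_0$:
\begin{equation}\label{conj}
W_0^\sigma=[\chi_3(\sigma)]W_e.
\end{equation}
Proposition \ref{hecke} and $1+\omega+\omega^2=0$ give
\begin{equation}\label{step}
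W_{i+1}-[\omega]W_i=R_0+R_1+R_2=-mT=\pm T.
\end{equation}
By \eqref{diag}, the map $P\mapsto[\omega]P+T$ multiplies the second coordinate
by $\omega$, and $P\mapsto[\omega]P-T$ does the same to the first. Let
$(X:Y:Z)$ be the point $W_0$, with its first two coordinates exchanged if the
sign in \eqref{step} is negative. Then $X^3+Y^3=Z^3$, and \eqref{conj} and
\eqref{step} say that
\[(X:Y:Z)^\sigma=(X:\chi_n(\sigma)Y:\chi_3(\sigma)Z)
\qquad\text{for all }\sigma\in G_K.\]
Hence $(X:Y/\sqrt[3]{n}:Z/\sqrt[3]{3})$ is a $K$-point of the smooth cubic
$x^3+ny^3=3z^3$. If it is not rational, the line joining it to its conjugate is
defined over $\BQ$, and the third intersection of this line with the cubic is
rational.

So there is a nonzero rational solution of $a^3+nb^3=3c^3$. It has $abc\ne0$,
because none of $3$, $n$, $n/3$ is a cube. Substitute $A=a^3$ and $B=nb^3$ in
the classical identity (cf.\ \cite{Sel51})
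\begin{multline*}
(A^3+6A^2B+3AB^2-B^3)^3+(B^3+6AB^2+3A^2B-A^3)^3\\
=27AB(A+B)(A^2+AB+B^2)^3.
\end{multline*}
The right side becomes $3n$ times the cube of $3abc(A^2+AB+B^2)\neq0$.
Therefore $3n$ is a sum of two rational cubes. Neither of them is zero, since
$3n$ is not a cube.
\end{proof}

\end{document}
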